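# A short proof of Andrievskii's capacity criterion for Denjoy domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrievskii characterized, in terms of logarithmic capacity, the closed sets $E\subset\mathbb R$ for which $\mathbb C\setminus E$ carries two non-proportional positive harmonic functions vanishing on $E$. We prove his theorem and its companion using only textbook potential theory and Fourier series. The main step is an elementary energy inequality for $x\,g(x)$, where $g$ is the Green function restricted to the real line.

## 1. Introduction

Let $E\subset\mathbb R$ be closed and put $\Omega=\mathbb C\setminus E$. As in [A], assume that every point of $E\cup\{\infty\}$ is regular for the Dirichlet problem in $\Omega$. Let $g_\Omega$ be the Green function. Let $\mathcal P$ be the cone of positive harmonic functions in $\Omega$ with boundary value $0$ at every point of $E$.

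Intervals are compact and nondegenerate. For an interval $I$ put
$$\kappa(I)=\frac{\operatorname{cap}(E\cap I)}{\operatorname{cap}I},\qquad\text{where }\operatorname{cap}I=\frac{|I|}4 .$$

**Theorem 1** (Andrievskii [A, Theorem 1]). *The following are equivalent.*

(i) *There are $a_j,b_j\in E$, $j\in\mathbb Z$, with $b_{j-1}\le a_j<b_j$ and $a_j\to\pm\infty$ as $j\to\pm\infty$, such that $\mathbb R\setminus E\subset\bigcup_j(a_j,b_j)$ and*
$$\inf_j\kappa([a_j,b_j])>0,\qquad \sum_j\Big(\frac{b_j-a_j}{|a_j|+1}\Big)^2<\infty .$$

(ii) $\dim\mathcal P=2$.

(iii) $\limsup_{\Omega\ni t\to\infty}|t|\,g_\Omega(t,z)<\infty$ *for every $z\in\Omega$.*

**Theorem 2** (Andrievskii [A, Theorem 2]). *Suppose $E$ is unbounded above and below. The following are equivalent.*

(i) *There is a one-sided or two-sided infinite sequence of pairs $a_j,b_j\in E$, with $b_{j-1}\le a_j<b_j$, such that*
$$\sup_j\kappa([a_j,b_j])<1,\qquad \sum_j\Big(\frac{b_j-a_j}{|a_j+b_j|+1}\Big)^2=\infty .$$

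(ii) $\dim\mathcal P=1$.

(iii) $\limsup_{\Omega\ni t\to\infty}|t|\,g_\Omega(t,z)=\infty$ *for some $z\in\Omega$.*

### Previous work

Ancona [An] and Benedicks [B] proved that $\dim\mathcal P$ is 1 or 2, and Benedicks gave a criterion in terms of harmonic measure. By Kargaev [Ka] and Koosis [Ko, VIII.A.2], the dimension is 2 exactly when the Green function is integrable over $\mathbb R$. Carleson and Totik [CT, Theorem 1.11] gave another description of the sets satisfying condition (iii) of Theorem 1. Carroll and Gardiner [CG] gave a Wiener-type description and also linked (iii) with (ii).

The only proof of Theorems 1 and 2 known to me is Andrievskii's. It uses the Akhiezer–Levin conformal maps onto comb domains, modulus estimates for more than a dozen path families, the Grötzsch and Teichmüller extremal problems, Pfluger's theorem and Benedicks' criterion. Its implication (iii)⇒(i) also uses a result of [CT].

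### What is new

The proof below uses none of these tools. Each condition is compared with one number, the integral $A$ of the Green function over $\mathbb R$.

- Section 3 shows that a cover as in Theorem 1 forces $A<\infty$. An energy inequality and Cauchy–Schwarz bound the tail of the truncated integral by a quarter of the whole. This is the main new step.
- Section 4 shows, by the maximum principle, that a family as in Theorem 2 forces $A=\infty$.
- Section 5 gives a greedy construction that always produces one of the two.
- Section 6 relates $A$ to (ii) and (iii). These relations are known. We reprove them, so that no result about Denjoy domains is assumed.

The argument also gives a more general sufficient condition than Theorem 1(i), in which the relative capacities may tend to zero (Proposition 5).

Several ingredients are familiar from elsewhere. The algebraic identity in Lemma 3 underlies the ground state representation for the fractional Laplacian [FLS]. Lemma 4 is a capacitary Poincaré inequality of Maz'ya's type, proved by Beurling's Fourier method [Be]. Lemma 6 is a variant of [B, Lemma 7], which is also used to bound Green functions from below in [BS, §3]. Lemma 8 is a counterpart on the line of a selection that Andrievskii makes in the comb domain.

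## 2. Conventions

For an interval $I$ put
$$m(I)=\max_{x\in I}|x|,\qquad s(I)=\frac{|I|}{1+m(I)} .$$
A *family* is a collection of intervals with disjoint interiors. Following the Beurling–Malliavin terminology, it is *short* if $\sum s(I)^2<\infty$ and *long* otherwise.

Each series in Theorems 1 and 2 converges exactly when its family is short. Indeed, for $I=[a,b]$,
$$(1-s(I))(1+m(I))\le 1+|a|\le 1+m(I),$$
and $m(I)\le|a+b|\le 2m(I)$ unless $a<0<b$. Shortness is unaffected by translation.

If $E=\mathbb R$, then $\Omega$ consists of two half-planes, $\kappa\equiv1$, and both theorems are trivial. So we may translate and assume $0\notin E$. Extend Green functions and members of $\mathcal P$ by zero on $E$. They are then continuous and subharmonic away from any pole. Put
$$g(z)=g_\Omega(z,0),\qquad A=\int_{\mathbb R}g(x)\,dx\in(0,\infty].$$
We have $g(\bar z)=g(z)$, and $g(z)\to0$ as $z\to\infty$.

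We use the maximum principle, Harnack's inequality, the Riesz decomposition, and basic properties of capacity and equilibrium measures; see [R]. We also use the Herglotz representation. A positive harmonic function $h$ in the upper half-plane equals $\sigma\operatorname{Im}z$ plus the Poisson integral of a positive measure, where $\sigma=\lim_{y\to\infty}h(iy)/y$. The measure is $h(t)\,dt$ if $h$ is continuous up to $\mathbb R$.

The logarithmic pole of $g$ contributes no point mass, so
$$g(x+iy)=\frac1\pi\int_{\mathbb R}\frac{y\,g(t)\,dt}{(x-t)^2+y^2}\qquad(y>0).\tag{1}$$
Since $|z-t|^2\le(r^2+|z|^2)(1+t^2/r^2)$, comparison of Poisson kernels gives, for every positive harmonic $h$ in the upper half-plane,
$$h(z)\ge h(ir)\,\frac{r\operatorname{Im}z}{r^2+|z|^2}\qquad(r>0).\tag{2}$$

## 3. A short cover by thick intervals makes $A$ finite

For a real function $v$ on a set $S\subset\mathbb R$ write
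$$[v]_S^2=\int_S\int_S\frac{(v(x)-v(t))^2}{(x-t)^2}\,dx\,dt .$$

**Lemma 3.** *Let $\varepsilon>0$. On $\mathbb R$ put $f=\max(g-\varepsilon,0)$ and $v(x)=xf(x)$. Then*
$$[v]_{\mathbb R}\le\int_{\mathbb R}f<\infty .$$

*Proof.* By regularity, $f$ has compact support in $\mathbb R\setminus E$. Its only singularity is logarithmic. So $f$ is integrable and $\varphi(x)=x^2f(x)$ is bounded. For $x,t\neq0$, expanding the products gives
$$(v(x)-v(t))^2=(\varphi(x)-\varphi(t))(f(x)-f(t))+(x-t)^2f(x)f(t).$$
The function $g-f=\min(g,\varepsilon)$ takes its maximum value wherever $\varphi>0$. Hence replacing $f(x)-f(t)$ by $g(x)-g(t)$ can only increase the right side.

Make this replacement, divide by $(x-t)^2+y^2$ with $y>0$, and integrate. Symmetry in $x,t$ and then (1) give
$$\begin{aligned}
\iint\frac{(v(x)-v(t))^2}{(x-t)^2+y^2}\,dx\,dt
&\le 2\iint\frac{\varphi(x)(g(x)-g(t))}{(x-t)^2+y^2}\,dx\,dt+\Big(\int f\Big)^2\\
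&=2\pi\int x^2f(x)\,\frac{g(x)-g(x+iy)}{y}\,dx+\Big(\int f\Big)^2 .
\end{aligned}$$
All these integrals converge absolutely.

The function $g(z)+\log|z|$ is harmonic in $\Omega$ and even in $y$. Also $0\le\log|x+iy|-\log|x|\le y^2/(2x^2)$. Therefore $x^2|g(x)-g(x+iy)|=O(y^2)$ as $y\to0$, uniformly on the support of $f$. Let $y\downarrow0$ and use monotone convergence on the left. ∎

**Lemma 4.** *Suppose $\kappa(I)>0$, and let $v$ be a real Lipschitz function on $I$ that vanishes on $E\cap I$. Then*
$$\Big(\frac1{|I|}\int_Iv\Big)^2\le\frac12\,[v]_I^2\,\log\frac2{\kappa(I)} .$$

*Proof.* By affine invariance take $I=[0,\pi]$. Extend $v$ to an even $2\pi$-periodic function. Its Fourier series $c_0+\sum_{n\ge1}c_n\cos nx$ converges uniformly, and $c_0$ is the mean of $v$ on $I$.

For $|x|,|t|\le\pi$ we have $|e^{ix}-e^{it}|\ge\frac2\pi\big||x|-|t|\big|$. So Douglas' formula, a consequence of Parseval's identity, gives
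$$\sum_{n\ge1}nc_n^2=\frac1{2\pi^2}\int_{-\pi}^{\pi}\int_{-\pi}^{\pi}\frac{(v(x)-v(t))^2}{|e^{ix}-e^{it}|^2}\,dx\,dt\le\frac12[v]_I^2 .$$
Let $\nu$ be the equilibrium measure of $E\cap I$, and put $\nu_n=\int e^{inx}d\nu(x)$. The Fourier expansion of the logarithmic kernel gives
$$\sum_{n\ge1}\frac{|\nu_n|^2}{n}=\iint\log\frac1{|e^{ix}-e^{it}|}\,d\nu(x)\,d\nu(t)\le\log\frac{\pi}{2\operatorname{cap}(E\cap I)}=\log\frac2{\kappa(I)} .$$
Finally, $0=\int v\,d\nu=c_0+\sum_{n\ge1}c_n\operatorname{Re}\nu_n$. Apply Cauchy–Schwarz. ∎

**Proposition 5.** *If a family $\{I_j\}$ covers $\mathbb R\setminus E$ and*
$$\sum_j s(I_j)^2\log\frac2{\kappa(I_j)}<\infty,$$
*then $A<\infty$.*

*Proof.* Write $s_j=s(I_j)$ and $\lambda_j=\log(2/\kappa(I_j))\ge\log2$. Let $\sum'$ denote summation over the intervals not contained in $[-R,R]$. Choose $R\ge3$ so large that $\sum's_j^2\lambda_j\le1/32$.

Each of these intervals has $s_j\le1/4$ and $m(I_j)\ge3$. Hence $|x|\ge\frac12(1+m(I_j))$ on $I_j$. Take $f$ and $v$ from Lemma 3. On such an $I_j$, the function $v$ is Lipschitz, does not change sign, and vanishes on $E$. By Lemma 4,
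$$\int_{I_j}f\le\frac2{1+m(I_j)}\Big|\int_{I_j}v\Big|\le s_j\sqrt{2\lambda_j}\;[v]_{I_j}.$$
The squares $I_j\times I_j$ do not overlap, so $\sum[v]_{I_j}^2\le[v]_{\mathbb R}^2$. Cauchy–Schwarz and Lemma 3 now give
$$\int_{|x|>R}f\le{\sum}'\int_{I_j}f\le\frac14[v]_{\mathbb R}\le\frac14\int_{\mathbb R}f .$$
Thus $\int_{\mathbb R}f\le\frac43\int_{-R}^Rg$. This bound is finite and independent of $\varepsilon$. Let $\varepsilon\downarrow0$. ∎

## 4. A long family of thin intervals makes $A$ infinite

Write $D(z,r)$ for the open disc with center $z$ and radius $r$.

**Lemma 6.** *Let $D=D(x,r)$ with $x$ real. Let $u\le1$ be continuous on $\overline D$, subharmonic in $D$, and zero on $E\cap D$. Let $h$ be superharmonic in $D\setminus E$, with $h(z)\ge\beta|\operatorname{Im}z|$ in $D$ for some $\beta>0$. Then*
$$u(x)\le\frac{2h(x)}{\beta r}.$$

*Proof.* We may assume $x\notin E$. In $D\setminus E$ we have $2h(z)/(\beta r)\ge2(\operatorname{Im}z)^2/r^2$, so
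$$u(z)-\frac{\operatorname{Re}\big((z-x)^2\big)}{r^2}-\frac{2h(z)}{\beta r}\;\le\;u(z)-\frac{|z-x|^2}{r^2}.$$
The left side is subharmonic in $D\setminus E$. The right side is continuous on $\overline D$ and nonpositive on $\partial D\cup(E\cap D)$. By the maximum principle, the left side is nonpositive at $z=x$. ∎

**Proposition 7.** *For each $q\in(0,1)$ there is $c(q)>0$ such that every interval $I$ with $\kappa(I)<q$ satisfies*
$$\int_Ig\ge c(q)\,g(i)\,s(I)^2 .$$
*Consequently, if there is a long family with $\sup\kappa<1$, then $A=\infty$.*

*Proof.* The function $g$ is superharmonic off $E$. By (2) and symmetry, $g\ge\beta|\operatorname{Im}z|$ on the disc with diameter $I$, where $\beta=g(i)/(1+m(I))^2$. We deduce from these two properties alone that $\int_Ig\ge c(q)\beta|I|^2$. This assertion is affine invariant, so take $I=[-1,1]$.

Capacity is continuous along decreasing sequences of compact sets. So there is a finite union of intervals $K$ with $E\cap I\subset K\subset I$ and $0<\operatorname{cap}K\le q/2$. Let $\nu$ be its equilibrium measure, and put
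$$L=\log\frac2{\operatorname{cap}K}\ge\log\frac4q,\qquad u(z)=\frac1L\int\log\frac{|z-t|}{\operatorname{cap}K}\,d\nu(t).$$
Then $u$ is continuous and subharmonic in $\mathbb C$, vanishes on $K$, and satisfies $0\le u\le1$ on the closed unit disc.

The arcsine measure $d\alpha=dx/(\pi\sqrt{1-x^2})$ satisfies $\int\log|x-t|\,d\alpha(x)=-\log2$ for $t\in I$. By Fubini's theorem,
$$\int u\,d\alpha=1-\frac{\log4}{L}\ge1-\frac{\log4}{\log(4/q)}=:2\eta>0 .$$
Choose $r\in(0,1)$ with $\alpha(\{|x|>1-r\})=\eta$. Lemma 6, applied in $D(x,r)$ for each $|x|\le1-r$, gives
$$\eta\le\int_{|x|\le1-r}u\,d\alpha\le\frac2{\beta r}\int_{|x|\le1-r}g\,d\alpha\le\frac{2}{\pi\beta r^{3/2}}\int_Ig .$$
Both $\eta$ and $r$ depend only on $q$. ∎

## 5. The greedy construction

**Lemma 8.** *At least one of the following holds.*

(a) *There is a short family $[x_j,x_{j+1}]$, $j\in\mathbb Z$, with $x_j\in E$, $x_j\to\pm\infty$ as $j\to\pm\infty$, and $\kappa\ge1/2$ on each member.*

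(b) *There is a long, locally finite family with $\kappa\le2/3$ on each member. If $E$ is unbounded above and below, its endpoints can be taken in $E$.*

*Proof.* Given $a\in E$, let $k\ge0$ be the least integer with $\kappa([a,a+2^k])\ge1/2$, if there is one. Let $b$ be the last point of $E$ in $[a,a+2^k]$, and put $I=[a,b]$. Since $|I|/4\ge\operatorname{cap}(E\cap I)\ge2^k/8$, we have
$$2^{k-1}\le|I|\le2^k,\qquad\kappa(I)\ge\tfrac12 .$$
If $k\ge1$, let $b'$ be the first point of $E$ in $[a+2^{k-1},b]$, and put $I'=[a,b']\subset I$. Adding a point does not change capacity, so the minimality of $k$ gives $\kappa(I')<1/2$. Also $s(I')\ge s(I)/2$.

Start at any point of $E$ and repeat this step, each time with $b$ in place of $a$. Do the mirror-image construction to the left.

*Case 1: $k$ exists at every step.* The intervals $I$ tile $\mathbb R$. If they form a short family, (a) holds. Suppose they form a long one. Those with $k=0$ satisfy $s(I)^2\le\int_I(1+|x|)^{-2}dx$, so they contribute a finite sum. The intervals $I'$ therefore form a long family, and (b) holds.

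*Case 2: at some $a\in E$ there is no such $k$.* By symmetry, suppose this happens while moving right. Each interval $J_n=[a+4^n,a+4^{n+1}]$, $n\ge0$, occupies three quarters of $[a,a+4^{n+1}]$. Hence $\kappa(J_n)\le\frac12\cdot\frac43=\frac23$. Since $s(J_n)\to3/4$, the family is long.

If $E$ is unbounded above, enlarge each $J_n$ to the smallest interval with endpoints in $E$. This adds at most two points of $E$, so $\kappa$ does not increase. The left endpoints still tend to $+\infty$, so for large $n$ the value of $s$ does not decrease. A disjoint subsequence gives (b). ∎

## 6. The number $A$ and conditions (ii) and (iii)

**Lemma 9.** *Let $u\ge0$ be superharmonic in both open half-planes. If $|z|\le r$ and $u$ is subharmonic in $D(z,r)$, then*
$$u(z)\le21\big(u(ir)+u(-ir)\big).$$

*Proof.* Transfer the area mean value inequality from the unit disc by the map $w\mapsto(w-ir)/(w+ir)$. With $dS$ denoting area, this gives
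$$u(ir)\ge\frac{4r^2}{\pi}\int_{\operatorname{Im}w>0}\frac{u(w)}{|w+ir|^4}\,dS(w)\ge\frac4{81\pi r^2}\int_{D(z,r)\cap\{\operatorname{Im}w>0\}}u\,dS .$$
Add the corresponding inequality for the lower half-plane, and use the sub-mean value inequality in $D(z,r)$. ∎

**Proposition 10.** *For each $z\in\Omega$, $\limsup_{t\to\infty}|t|\,g_\Omega(t,z)$ is finite if and only if $A<\infty$.*

*Proof.* By (1) and monotone convergence,
$$y\,g(iy)\uparrow A/\pi\qquad(y\uparrow\infty).\tag{3}$$
Lemma 9 gives $g(t)\le42\,g(i|t|)$ for all complex $t\ne0$. This proves the claim for $z=0$. By Harnack's inequality in the second variable, $g_\Omega(t,z)$ and $g(t)$ are comparable for large $|t|$. ∎

The next proposition contains the planar Ancona–Benedicks theorem and the Kargaev–Koosis criterion. Call $h$ *symmetric* if $h(\bar z)=h(z)$. Write $y=\operatorname{Im}z$, and interpret $1/\infty$ as $0$.

**Proposition 11.** *There is a unique symmetric $M\in\mathcal P$ with $M(0)=1$, and $\mathcal P$ is generated by $M\pm\pi y/A$. Thus $\dim\mathcal P=2$ if $A<\infty$, and $\dim\mathcal P=1$ if $A=\infty$.*

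*Proof. Existence.* Put $h_n=g_\Omega(\cdot,in)/g(in)$, so that $h_n(0)=1$. Fix $r>0$ and let $n>2r$. Harnack's inequality along $[-ir,ir]\subset\Omega$ and Lemma 9 give $h_n\le C_r$ on $\overline{D(0,r)}$. Hence $h_n\le C_r\omega_r$, where $\omega_r$ is the harmonic measure of the circle $|z|=r$ in $D(0,r)\setminus E$. By regularity, $\omega_r$ tends to $0$ at each point of $E\cap D(0,r)$. So a subsequence of $(h_n)$ converges to some $h\in\mathcal P$ with $h(0)=1$.

For $y>0$, the maximum principle gives
$$g_\Omega(z,in)-g_\Omega(\bar z,in)=\log\Big|\frac{z+in}{z-in}\Big|\sim\frac{2y}n\qquad(n\to\infty).$$
By (3), $h(z)-h(\bar z)=2\pi y/A$. Put $M(z)=\frac12(h(z)+h(\bar z))$. Then $M$ and $M\pm\pi y/A$ belong to $\mathcal P$.

*Uniqueness.* Let $h,\tilde h\in\mathcal P$ be symmetric, and let $R>0$. On $\overline{D(0,R)}$, Lemma 9 gives $h\le42\,h(iR)$, and (2) gives $\tilde h\ge\tilde h(iR)|y|/(2R)$. Lemma 6 in $D(x,R/2)$ yields
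$$\frac{h(x)}{h(iR)}\le336\,\frac{\tilde h(x)}{\tilde h(iR)}\qquad(-R/2\le x\le R/2).\tag{4}$$
Take $x=0$ and exchange $h$ and $\tilde h$. This shows that $h(iR)/\tilde h(iR)$ is bounded in $R$. Returning to (4), we get $h\le C\tilde h$ on both coordinate axes, and hence everywhere by the Herglotz representation. So every symmetric member of $\mathcal P$ dominates a positive multiple of $h$.

Let $\lambda=\inf_\Omega\tilde h/h$. If $\tilde h-\lambda h$ were not identically zero, it would be a symmetric member of $\mathcal P$. It would then dominate a positive multiple of $h$, contrary to the definition of $\lambda$. Thus $\tilde h=\lambda h$.

*Generation.* Let $h\in\mathcal P$. The Herglotz representations in the two half-planes give $h(z)-h(\bar z)=2cy$ for some real $c$. By uniqueness, $h=h(0)M+cy$. The function
$$\min\big(h(z),h(\bar z)\big)=h(0)M(z)-|c||y|$$
is positive and superharmonic in $\Omega$. Its Laplacian there is $-2|c|$ times length measure on $\mathbb R\setminus E$. By the Riesz decomposition it dominates the corresponding Green potential. At $0$ this says $h(0)\ge\frac1\pi\int_{\mathbb R}|c|\,g$. Hence $|c|\le\pi h(0)/A$, so $h$ is a nonnegative combination of $M\pm\pi y/A$. ∎

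## 7. Proof of Theorems 1 and 2

By Propositions 10 and 11, conditions (ii) and (iii) of Theorem 1 are each equivalent to $A<\infty$. Likewise, conditions (ii) and (iii) of Theorem 2 are each equivalent to $A=\infty$.

Condition (i) of Theorem 1 implies $A<\infty$ by Proposition 5. Conversely, if $A<\infty$, Proposition 7 excludes alternative (b) of Lemma 8. So (a) holds, and it gives (i) with $a_j=x_j$ and $b_j=x_{j+1}$.

Condition (i) of Theorem 2 implies $A=\infty$ by Proposition 7. Conversely, if $A=\infty$, Proposition 5 excludes alternative (a). So (b) holds with endpoints in $E$. That family is infinite and locally finite, and listing it in increasing order gives (i). ∎
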